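# Carnot efficiency at finite power in Poisson-shot-noise engines: the price in kurtosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an overdamped Brownian particle in a harmonic trap, run as a cyclic heat engine in contact with thermal baths and with Poisson shot noise (PSN). The active efficiency $\eta_a$ of this machine is known to lie below the Carnot value $\eta_C$, and its dependence on the noise statistics has been explored numerically. Here we treat arbitrary protocols and cycle times analytically. We prove the stronger bound $\eta_a\le\eta_C/(1+T_c\mathcal P/\mathcal B)$, where $\mathcal P$ is the power and $\mathcal B$ is given explicitly by the kick distribution and low moments of the position. We then fix the mean heat, the mean work and the cycle time, and vary only the kick statistics. Carnot's efficiency can be approached in this way if and only if $\max_t T/\kappa\le\min_t T_e/\kappa$, where $\kappa$ is the stiffness and $T$ and $T_e$ are the thermal and effective temperatures. The price is a diverging excess kurtosis $\mathcal K$: for log-concave kicks, $\eta_C-\eta_a$ is at least of order $1/\mathcal K$. An explicit two-stroke engine attains this order and asymptotically saturates our bound, including its prefactor. Finally, for the two-stroke engine with Gaussian kicks, we show that a globally optimal shot rate exists only when the machine acts as a refrigerator with respect to the PSN bath.

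## I. Introduction

Carnot's value $\eta_C=1-T_c/T_h$ limits the efficiency of every engine working between equilibrium baths at temperatures $T_c<T_h$. For Markovian engines, entropy production also limits how fast heat can flow, so the power vanishes as the efficiency approaches $\eta_C$ [1,2]. Colloidal heat engines have brought these limits within reach of experiment [3,4]. The known ways around the trade-off require some resource to diverge, such as the relaxation rate of the working substance [5] or the fluctuations of the output [6].

Active baths offer a different resource. Experiments with bacterial reservoirs [7] and engineered noise [8] suggested that non-Gaussian fluctuations can change the performance of an engine. In a harmonic trap, however, the mean heat and work depend only on the variance of the position, and an effective temperature describes them completely [9,10]. A figure of merit that is sensitive to the whole distribution is the active efficiency $\eta_a$ of Datta, Pietzonka and Barato [11]. It is built on the excess entropy production of Hatano and Sasa [12,13] and obeys $\eta_a\le\eta_C$.

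Majumdar, Di Bello, Metzler, Marathe and Roldán [14] recently evaluated $\eta_a$ for a particle subject to thermal noise and PSN [15], mostly in the quasistatic limit. They reported optimal shot rates and found numerically that the kurtosis of the position does not determine $\eta_a$. They also raised the question of whether active engines can reach Carnot's efficiency at nonzero power.

Existing trade-offs do not answer this question. The speed limits based on excess entropy in Refs. [16,17] concern discrete-state jump processes, whereas here kicks are balanced by a continuous drift. Huang and Park [18] derived power–efficiency relations for Lévy-driven engines from a current-based and from a path-based entropy production. Both of these quantities are at least as large as the Hatano–Sasa excess, so lower bounds on them do not restrict $\eta_a$.

In this paper we bound the excess entropy production itself from below. This gives a power–efficiency trade-off for $\eta_a$ whose prefactor cannot be improved. We also find the exact condition under which non-Gaussian kicks can drive $\eta_a$ to $\eta_C$ at fixed power, and the kurtosis needed to do so.

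The work is organized as follows. Section II introduces the dynamics and Sec. III the energetics. Section IV presents the results for arbitrary protocols. Section V treats two-stroke engines at finite cycle time, and Sec. VI discusses the findings. The proofs are given in the Appendices.

## II. System dynamics and accompanying density

We set $k_B=1$ and consider the Langevin equation of Ref. [14],

$$
\gamma\dot x=-\kappa(t)x+\sqrt{2\gamma T(t)}\,\xi(t)+\gamma\sum_iY_i\,\delta(t-t_i). \tag{1}
$$

Here $\xi$ is unit Gaussian white noise and the kick times $t_i$ are Poissonian with rate $\omega_a(t)$. The amplitudes $Y_i$ are independent, with an even density $\rho_a(y,t)$ of variance $\sigma_a^2$ and finite fourth moment. We do not assume that $\rho_a$ is Gaussian. All parameters have period $\tau$ and are smooth apart from finitely many jumps. The temperature takes the values $T_c$ and $T_h$, and the relaxation rate $k=\kappa/\gamma$ is bounded away from zero.

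Let $P(x,t)$ be the periodic density of the position and $\langle\cdot\rangle$ the corresponding average. The Fokker–Planck equation can be written as $\partial_tP=-\partial_xj$, with

$$
j=-kxP-\frac T\gamma\partial_xP+\omega_a\int w(y)P(x-y)\,dy,\qquad
w(y)=\operatorname{sgn}(y)\int_{|y|}^\infty\rho_a(y')\,dy'. \tag{2}
$$

The accompanying density $\Pi(x,t)$ is the stationary solution for parameters frozen at time $t$. It carries no current, and its Fourier transform is [14,15]

$$
\hat\Pi(q)=\exp\left[-\frac{Tq^2}{2\kappa}+\frac{\omega_a}{k}\int_0^q\frac{\hat\rho_a(z)-1}{z}\,dz\right]. \tag{3}
$$

In terms of the effective temperature

$$
T_e=T+\tfrac12\gamma\omega_a\sigma_a^2, \tag{4}
$$

the variance of $\Pi$ is $T_e/\kappa$, and the variance $m=\langle x^2\rangle$ of $P$ obeys

$$
\dot m=-2k\,(m-T_e/\kappa). \tag{5}
$$

The excess kurtosis of $\Pi$ and its maximum over the cycle are

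$$
\mathcal K_{\rm ex}(t)=\frac{\omega_a\langle Y^4\rangle}{4k}\left(\frac{\kappa}{T_e}\right)^2,\qquad
\mathcal K=\max_t\mathcal K_{\rm ex}(t). \tag{6}
$$

## III. Energetics and efficiency

The mean extracted work and the mean heat absorbed while $T=T_h$ are [20]

$$
W=\frac12\oint\kappa\,\dot m\,dt,\qquad Q_h=\frac12\int_{\rm hot}\kappa\,\dot m\,dt. \tag{7}
$$

We consider engines, $W>0$, with power $\mathcal P=W/\tau$. We call the triple $\{\kappa(t),T(t),T_e(t)\}$ the *energetic protocol*. By Eq. (5), it fixes $W$, $Q_h$, $\mathcal P$ and the traditional efficiency $\eta=W/Q_h$, whatever the shape of the kicks.

The excess entropy production per cycle is [11,14]

$$
\Delta S_{\rm ex}=-\oint\langle\partial_t\log\Pi\rangle\,dt=\mathcal I+(\beta_c-\beta_h)Q_h-\beta_cW, \tag{8}
$$

where $\beta_{c,h}=1/T_{c,h}$ and $\mathcal I$ is the quasistatic divergence of Ref. [14]. Eliminating $\mathcal I$ from the definition of the active efficiency gives

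$$
\eta_a\equiv\frac{W}{Q_h+\mathcal I/(\beta_c-\beta_h)}=\frac{\eta_C}{1+T_c\,\Delta S_{\rm ex}/W}. \tag{9}
$$

At a fixed energetic protocol, the kick statistics therefore affect $\eta_a$ only through $\Delta S_{\rm ex}$.

With $f=P/\Pi$ and $\psi(u,v)=u\log(u/v)-u+v\ge0$, one has $\Delta S_{\rm ex}=\oint\dot S_{\rm ex}\,dt$, where

$$
\dot S_{\rm ex}=\frac T\gamma\int\Pi\,\frac{(\partial_xf)^2}{f}\,dx
+\omega_a\iint\rho_a(y)\,\Pi(x-y)\,\psi\big(f(x-y),f(x)\big)\,dx\,dy. \tag{10}
$$

This is the nonadiabatic entropy production rate of a jump-diffusion [13,18,19]. We rederive it in Appendix A.

## IV. Power, efficiency and kurtosis for arbitrary protocols

### A. Power–efficiency trade-off

We characterize the kicks by a length and two integrals,

$$
\ell=\sup_y\frac{|w(y)|}{\rho_a(y)},\qquad c_n=\int y^n\,\frac{w(y)^2}{\rho_a(y)}\,dy\quad(n=0,2), \tag{11}
$$

with the convention $0/0=0$. The length $\ell$ is finite for every log-concave kick density. Two examples are listed below (see Appendix B).

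| Kicks | $\ell$ | $c_0$ | $c_2$ |
|---|---|---|---|
| Gaussian | $\sqrt{\pi/2}\,\sigma_a$ | $\sigma_a^2\log2$ | $\sigma_a^4(1-\log 2)$ |
| Laplace, $\rho_a=e^{-\vert y\vert/\ell}/2\ell$ | $\ell$ | $\ell^2$ | $2\ell^4$ |

In Appendix A we prove that, whenever $\ell<\infty$, the variance obeys the speed limit

$$
\dot m^2\le4\,\mathcal A\,\dot S_{\rm ex}, \tag{12}
$$

$$
\mathcal A=\Big(\frac T\gamma+2\omega_ac_0\Big)m+\frac23\,\omega_ac_2+\frac43\,k\,\ell\,\langle|x|^3\rangle . \tag{13}
$$

No assumption is made on the speed or amplitude of the driving.

Since $\oint\dot m\,dt=0$, we may replace $\kappa$ by $\kappa-\kappa_0$ in $W$ for any constant $\kappa_0$. Equation (12) and the Cauchy–Schwarz inequality then give $W^2\le\tau\mathcal B\,\Delta S_{\rm ex}$, with

$$
\mathcal B=\min_{\kappa_0}\frac1\tau\oint(\kappa-\kappa_0)^2\mathcal A\,dt. \tag{14}
$$

Inserting this into Eq. (9), we obtain our first main result,

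$$
\boxed{\ \eta_a\le\frac{\eta_C}{1+T_c\,\mathcal P/\mathcal B}\ } \tag{15}
$$

It strengthens $\eta_a\le\eta_C$ at every nonzero power and applies to two-stroke and Stirling cycles alike. Evaluating $\mathcal B$ requires two moments of the position but no estimate of the tails of $\Pi$. Section V B shows that Eq. (15) becomes false if $\mathcal B$ is multiplied by any constant smaller than one.

### B. The kurtosis caps the efficiency

In this subsection and the next, we fix an energetic protocol with $W>0$ and $\inf_t(T_e-T)>0$, and vary the kick statistics. For log-concave kicks, Appendix B shows that $\mathcal A$ grows at most linearly with $\mathcal K$. Hence

$$
\frac{\eta_C}{\eta_a}-1\ \ge\ \frac{C}{1+\mathcal K}, \tag{16}
$$

where $C>0$ depends only on $\gamma$ and the energetic protocol. Thus, although $\eta_a$ is not a function of the kurtosis [14], the kurtosis sets a ceiling on it.

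### C. When can Carnot's efficiency be approached?

Our second main result, proved in Appendix C, identifies the energetic protocols for which the supremum of $\eta_a$ over all kick statistics is Carnot's value:

$$
\boxed{\ \sup\eta_a=\eta_C\quad\Longleftrightarrow\quad\max_t\frac{T(t)}{\kappa(t)}\le\min_t\frac{T_e(t)}{\kappa(t)}\ } \tag{17}
$$

The cycle time, the power and the heat intake are held fixed in this supremum. Moreover, $\eta_a\to\eta_C$ forces $\mathcal K\to\infty$ for every kind of kick, log-concave or not.

The condition says that some constant $s$ lies between $T/\kappa$ and $T_e/\kappa$ at all times. Frequent small kicks can then raise the thermal variance to $s$, which creates a Gaussian core that does not change during the cycle. Rare large kicks supply the remaining variance. They carry all the work but involve a vanishing fraction of the probability, so they produce almost no excess entropy.

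No effective-temperature description reproduces this effect. Gaussian active noise with the same $T_e(t)$ gives the fixed positive value $\Delta S_{\rm ex}=\oint\gamma\dot m^2/(4T_em)\,dt$.

## V. Two-stroke PSN engine at finite cycle time

### A. Engine protocol

Following Ref. [14], the parameters are $(\kappa_1,T_c,T_{e1})$ during the first half of the cycle and $(\kappa_2,T_h,T_{e2})$ during the second. We write $\bar\kappa=\kappa_2/\kappa_1>1$ and $\bar T=T_h/T_c$.

Consider a quantity that relaxes at rate $nk_j$ toward a constant target during stroke $j$. In the periodic state, its change over a stroke is a fraction $F_n$ of the difference between the two targets. Solving the two matching conditions gives $F_n$, and Eq. (5) then gives the work:

$$
F_n=\frac{(1-e^{-nk_1\tau/2})(1-e^{-nk_2\tau/2})}{1-e^{-n(k_1+k_2)\tau/2}},\qquad
W=\frac{\kappa_2-\kappa_1}{2}F_2\left(\frac{T_{e2}}{\kappa_2}-\frac{T_{e1}}{\kappa_1}\right). \tag{18}
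$$

The traditional efficiency is $\eta=1-1/\bar\kappa$. If $P_j$ is the density at the end of stroke $j$ and $\Pi_j$ the accompanying density during it, Eq. (8) becomes

$$
\Delta S_{\rm ex}=\int(P_2-P_1)\log\frac{\Pi_2}{\Pi_1}\,dx. \tag{19}
$$

For this engine the criterion (17) reduces to $\bar\kappa\ge T_h/T_{e1}$.

### B. Rare kicks: Carnot's efficiency at finite power

Take $\bar\kappa=\bar T$, so that $T/\kappa=s$ is constant and $\eta=\eta_C$. Fix $0<a_1<a_2$ and use Laplace kicks with rates and lengths

$$
\omega_{a,j}=2\alpha k_j,\qquad\ell_j=\sqrt{a_j/2\alpha}. \tag{20}
$$

Then $T_{ej}/\kappa_j=s+a_j$. The power is therefore positive and independent of $\alpha$, while $\mathcal K=3a_2^2/[\alpha(s+a_2)^2]$.

Let $\bar\ell=\ell_2/\ell_1=\sqrt{a_2/a_1}$. In Appendix D we prove that, for every cycle time,

$$
\Delta S_{\rm ex}\le2\alpha\frac{(\bar\ell-1)^2}{\bar\ell},\qquad
\lim_{\alpha\to0}\frac{\Delta S_{\rm ex}}{\alpha}=2F_1\frac{(\bar\ell-1)^2}{\bar\ell}. \tag{21}
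$$

As $\alpha\to0$, the active efficiency tends to $\eta_C$ at constant power, with a deficit proportional to $1/\mathcal K$. The order of Eq. (16) is therefore optimal.

The same engine tests the prefactor of Eq. (15). With $h=k_1k_2/(k_1+k_2)$, Appendix D gives

$$
\liminf_{\alpha\to0}\frac{T_c\,\mathcal P/\mathcal B}{\eta_C/\eta_a-1}\ \ge\ \frac{F_2^2}{2h\tau F_1}\,\frac{(1+\bar\ell)^2}{4\bar\ell^{3}}. \tag{22}
$$

By Eq. (15), the ratio on the left never exceeds one. Since $F_n\simeq nh\tau/2$ for short cycles, the right-hand side tends to one as $\tau\to0$ and $\bar\ell\to1$. The trade-off is thus asymptotically saturated, in a regime where the shot-noise terms dominate $\mathcal A$.

### C. Gaussian kicks: is there an optimal shot rate?

We now turn to the model of Ref. [14]. The rate $\omega_a$ is constant and the kicks are Gaussian, with $\sigma_a^2=\tau_aT_a/\gamma$. The active temperature $T_a$ equals $T_{ac}>0$ in the first stroke and $T_{ah}=\bar T_aT_{ac}$ in the second. The results below are proved in Appendix E and hold at any cycle time.

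This model also approaches Carnot's efficiency at fixed energetics. Take $\bar\kappa=\bar T<\bar T_a$ and let $\omega_a\to0$ with $\omega_a\tau_a$ fixed, so that $\mathcal K\propto1/\omega_a$. Then, for large $\mathcal K$ and positive constants $C$ and $C'$,

$$
\frac{C}{\mathcal K}\le\frac{\eta_C}{\eta_a}-1\le\frac{C'\log\mathcal K}{\mathcal K}. \tag{23}
$$

Reference [14] instead varies $\omega_a$ at fixed $\tau_a$. In that case

$$
W=\frac{F_2}{2}\Big(1-\frac1{\bar\kappa}\Big)\Big[T_c(\bar T-\bar\kappa)+\tfrac12\omega_a\tau_aT_{ac}(\bar T_a-\bar\kappa)\Big], \tag{24}
$$

whereas the excess entropy production stays bounded at large rates:

$$
\lim_{\omega_a\to\infty}\Delta S_{\rm ex}=F_2\frac{(r-1)^2}{2r},\qquad r=\frac{\bar T_a}{\bar\kappa}. \tag{25}
$$

The following three cases exhaust the engine regime.

**(i) $\bar T_a>\bar\kappa$.** The machine is an engine with respect to the PSN bath. Equation (15) gives $\eta_a<\eta_C$ at every rate, while

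$$
\frac{\eta_C}{\eta_a}-1\simeq\frac{2T_c}{\omega_a\tau_aT_{ac}}\,\frac{1-\bar\kappa/\bar T_a}{\bar\kappa-1}\qquad(\omega_a\to\infty). \tag{26}
$$

No finite shot rate maximizes $\eta_a$. The leading deficit does not depend on the cycle time.

**(ii) $\bar T_a=\bar\kappa<\bar T$.** The work is constant and $\Delta S_{\rm ex}\to0$. Again $\eta_a\to\eta_C$, and no finite rate is optimal.

**(iii) $\bar T_a<\bar\kappa<\bar T$.** The machine is a refrigerator with respect to the PSN bath, and it stalls at

$$
\omega_a^*=\frac{2T_c(\bar T-\bar\kappa)}{\tau_aT_{ac}(\bar\kappa-\bar T_a)}. \tag{27}
$$

At this rate $\Pi_1$ and $\Pi_2$ have equal variances but different shapes, so $\Delta S_{\rm ex}>0$. Hence $\eta_a\to0$ at stall, and $\eta_a$ attains its maximum at some rate in $[0,\omega_a^*)$.

These results amend two conclusions drawn from numerical data in Ref. [14]. The parameters of its Sec. V B belong to case (i), so the maximum of $\eta_a$ reported there can at most be a local one. The parameters of its Sec. V A belong to case (iii), so the reported rise toward $\eta_C$ must be followed by a drop to zero as the power vanishes.

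In cases (i) and (ii), Carnot's value is approached by injecting noise of unbounded intensity. In Eqs. (17), (21) and (23), by contrast, the noise intensity is fixed.

## VI. Discussion and Outlook

Non-Gaussianity leaves the mean heat and work of a harmonic PSN engine unchanged, but it can reduce the excess entropy production to an arbitrarily small value. Equation (17) states exactly when this is possible. Equations (15) and (16) give the cost, and the engine of Sec. V B shows that this cost is not overestimated. Experiments with engineered noise [8] could test these predictions by making the kicks rarer and larger at constant intensity.

There is no conflict with the second law, because $\eta_a$ does not charge for the housekeeping dissipation that sustains the kicks. Approaching $\eta_C$ at fixed energetics also requires large fluctuations of the trap energy, whose squared relative fluctuation in the accompanying state is $2+\mathcal K_{\rm ex}$. This resembles the role played by output fluctuations in passive steady-state engines [6].

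Several questions remain open. Equation (12) is an equality without kicks and is asymptotically tight for rare Laplace kicks, but it is not tight everywhere. For frequent small kicks, the active part of $\mathcal A$ exceeds its Gaussian-noise value by the factor $4c_0/\sigma_a^2$, which is $2$ for Laplace kicks and $4\log2$ for Gaussian kicks. When the condition in Eq. (17) fails, we prove that a gap to $\eta_C$ remains but do not compute it. Anharmonic traps, where the shape of the kicks also affects the work, are a natural next step.

## Appendices

Appendix A proves the speed limit and Appendix B the kurtosis bound. Appendix C proves the criterion (17). Appendices D and E treat the two-stroke engine with Laplace and Gaussian kicks. We write $\mathcal D$ for the Kullback–Leibler divergence, $\mathbb E$ for expectations, and $C$ for constants that may change from line to line.

### Appendix A: Excess entropy production and speed limit

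*Regularity.* The density $\Pi$ is the convolution of a Gaussian of some variance $v>0$ with a law of finite variance. It is therefore smooth and bounded below by $C^{-1}e^{-Cx^2}$. If $G$ is the Gaussian part of $x$, then $\mathbb E[e^{G^2/4v}|x]\le C/\Pi(x)$, and Jensen's inequality gives $\mathbb E[G^2|x]\le C(1+x^2)$. Hence $|\log\Pi|$, $(\partial_x\Pi/\Pi)^2$ and $|\partial_x^2\Pi/\Pi|$ are $O(1+x^2)$. The same holds for $P$, which justifies the integrations by parts below.

*The rate.* The generator of Eq. (1) is

$$
\mathcal L\phi=-kx\,\partial_x\phi+\frac T\gamma\partial_x^2\phi+\omega_a\int\rho_a(y)[\phi(x+y)-\phi(x)]\,dy .
$$

We have $\frac{d}{dt}\mathcal D[P\|\Pi]=\langle\mathcal L\log f\rangle-\langle\partial_t\log\Pi\rangle$, and the left-hand side integrates to zero over a period. Thus $\dot S_{\rm ex}=-\langle\mathcal L\log f\rangle$. Adding $\int\Pi\,\mathcal Lf\,dx=0$ gives Eq. (10).

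*The current.* Since $\Pi$ carries no current,

$$
\omega_a\int w(y)\Pi(x-y)\,dy=kx\Pi+\frac T\gamma\partial_x\Pi. \tag{A1}
$$

We insert $P=f\Pi$ in Eq. (2), use Eq. (A1) to eliminate the drift, and recall that $\dot m=2\int xj\,dx$. This gives

$$
\frac{\dot m}{2}=-\frac T\gamma\int x\Pi\,\partial_xf\,dx+\omega_a\iint x\,w(y)\,\Pi(x-y)\,[f(x-y)-f(x)]\,dx\,dy. \tag{A2}
$$

As in Ref. [1], we now combine a quadratic lower bound on $\psi$ with the Cauchy–Schwarz inequality. We use the bound familiar from the proof of Pinsker's inequality,

$$
(u-v)^2\le\tfrac23(u+2v)\,\psi(u,v).
$$

To check it, set $v=1$ by homogeneity. The right side minus the left vanishes together with its derivative at $u=1$, and its second derivative is $\frac43(\log u+1/u-1)\ge0$.

Applying Cauchy–Schwarz jointly to the two terms of Eq. (A2), we obtain

$$
\frac{\dot m^2}{4}\le\dot S_{\rm ex}\left[\frac T\gamma m+\frac23\,\omega_a\iint x^2\frac{w(y)^2}{\rho_a(y)}\,\Pi(x-y)\,[f(x-y)+2f(x)]\,dx\,dy\right]. \tag{A3}
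$$

Because $w^2/\rho_a$ is even, the part of the double integral containing $f(x-y)$ equals $c_0m+c_2$.

*The remaining term.* The part containing $f(x)$ involves the ratio $\Pi(x-y)/\Pi(x)$, which can be very large. We control it using stationarity once more.

The stationary law of a Lévy-driven Ornstein–Uhlenbeck process is self-decomposable [22], and every self-decomposable law on the line is unimodal [21]. Since $\Pi$ is even, it is nonincreasing in $|x|$. For $x,y>0$ we therefore have $\Pi(x-y)\ge\Pi(x+y)$ and $\Pi(x+y)\le\Pi(x)$. For $x>0$ it follows that

$$
\begin{aligned}
\omega_a\int\frac{w^2}{\rho_a}\Pi(x-y)\,dy
&=\omega_a\int_0^\infty\frac{w^2}{\rho_a}[\Pi(x-y)-\Pi(x+y)]\,dy+2\omega_a\int_0^\infty\frac{w^2}{\rho_a}\Pi(x+y)\,dy\\
&\le\ell\,\omega_a\int w(y)\Pi(x-y)\,dy+\omega_ac_0\,\Pi(x)\\
&\le(k\ell|x|+\omega_ac_0)\,\Pi(x).
\end{aligned} \tag{A4}
$$

The last step uses Eq. (A1) and $\partial_x\Pi\le0$. The case $x<0$ follows by symmetry. Multiplying Eq. (A4) by $x^2f(x)$ and integrating gives $k\ell\langle|x|^3\rangle+\omega_ac_0m$. Substitution into Eq. (A3) proves Eqs. (12) and (13).

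### Appendix B: Kick constants and the kurtosis bound

For Laplace kicks $|w|=\ell\rho_a$, which gives the tabulated values.

For Gaussian kicks with $\sigma_a=1$, $w^2$ is the Gaussian measure of a quadrant. In polar coordinates, $w(y)^2=\pi^{-1}\int_0^{\pi/4}e^{-y^2/2\sin^2\vartheta}d\vartheta$. Integrating over $y$ gives

$$
c_0=2\int_0^{\pi/4}\tan\vartheta\,d\vartheta=\log2,\qquad
c_2=2\int_0^{\pi/4}\tan^3\vartheta\,d\vartheta=1-\log2 .
$$

For an even log-concave density, $|w|/\rho_a$ is nonincreasing in $|y|$, so $\ell=1/2\rho_a(0)$. A density bounded by $\rho_a(0)$ has variance at least $1/12\rho_a(0)^2$, hence $\ell\le\sqrt3\,\sigma_a$. Using $w^2/\rho_a\le\ell|w|$, we find

$$
c_0\le\ell\langle|Y|\rangle\le\sqrt3\,\sigma_a^2,\qquad
c_2\le\tfrac13\ell\langle|Y|^3\rangle\le\langle Y^4\rangle/\sqrt3 .
$$

At a fixed energetic protocol, $\omega_a\sigma_a^2$ is fixed and bounded away from zero, and Eq. (6) gives $\omega_a\langle Y^4\rangle\le C\mathcal K$. Therefore

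$$
\omega_ac_0\le C,\qquad\omega_ac_2\le C\mathcal K,\qquad\ell^2\le3\langle Y^4\rangle/\sigma_a^2\le C\mathcal K .
$$

The fourth cumulant $\chi$ of $P$ obeys $\dot\chi=-4k\chi+\omega_a\langle Y^4\rangle$, so $\chi\le C\mathcal K$. It follows that

$$
\langle|x|^3\rangle\le\sqrt{m(3m^2+\chi)}\le C\sqrt{1+\mathcal K}.
$$

Thus $\mathcal A\le C(1+\mathcal K)$, and Eq. (15) implies Eq. (16).

### Appendix C: Proof of the criterion (17)

By Eq. (9), we must decide when $\inf\Delta S_{\rm ex}=0$.

#### 1. Necessity

Consider a sequence of kick statistics with $\Delta S_{\rm ex}\to0$. By Eq. (10), the relative Fisher information $I(t)=4\int\Pi\,(\partial_x\sqrt f)^2dx$ satisfies $\oint I\,dt\to0$. We first show that small $I$ forces $\delta(t)=\int|P-\Pi|\,dx$ to be small, uniformly in the kicks.

Both $P$ and $\Pi$ have variance at most $m_0=\max_tT_e/\kappa$, and the Gaussian part of $\Pi$ has variance at least $\min_tT/\kappa$. By Chebyshev's inequality, $\Pi\ge p_R>0$ on $[-R,R]$, with $p_R$ independent of the kicks. The oscillation of $\sqrt f$ on this interval is then at most $(RI/2p_R)^{1/2}$.

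Both densities give the interval a mass of at least $1-m_0/R^2$. Hence $f$ takes there a value between $1-m_0/R^2$ and its inverse. Choosing first $R$ large and then $I$ small makes $\delta$ as small as we wish. Since $\delta\le2$, we conclude that $\oint\delta\,dt\to0$.

Now fix $q\neq0$. The Fourier transform of the Fokker–Planck equation is

$$
\partial_t\hat P=-kq\,\partial_q\hat P+\big[-Tq^2/\gamma+\omega_a(\hat\rho_a-1)\big]\hat P .
$$

Its right-hand side vanishes when $\hat P$ is replaced by $\hat\Pi$. Subtracting, and using $0\le1-\hat\rho_a\le\sigma_a^2q^2/2$, we get

$$
|\partial_t\hat P|\le k|q|\sqrt{2m_0\delta}+T_eq^2\delta/\gamma .
$$

Along a subsequence, $\hat P(q,t)$ therefore converges uniformly in $t$ to a constant $z$, and $\oint|\hat\Pi(q,t)-z|\,dt\to0$. On the other hand, Eq. (3) gives

$$
e^{-T_eq^2/2\kappa}\le\hat\Pi(q,t)\le e^{-Tq^2/2\kappa}.
$$

Hence $s=-2q^{-2}\log z$ lies between $T/\kappa$ and $T_e/\kappa$ throughout the cycle, which is the condition in Eq. (17).

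Finally, suppose that $\mathcal K$ stays bounded along the sequence. Then so do the fourth moments of $P$ and $\Pi$, and Eq. (5) gives

$$
|\dot m|=2k\left|\int x^2(P-\Pi)\,dx\right|\le C\sqrt\delta .
$$

This would force $W=0$, a contradiction. The same argument applies to every subsequence, so $\mathcal K\to\infty$.

#### 2. Sufficiency

Let $P$ and $\Pi$ be mixtures of centered Gaussians with random variances $V$ and $V'$. Joint convexity of $\mathcal D$ gives, for any coupling of $V$ and $V'$,

$$
\mathcal D[P\|\Pi]\le\mathbb E\,g(V/V'),\qquad g(z)=\tfrac12(z-1-\log z). \tag{C1}
$$

Assume $T/\kappa\le s\le T_e/\kappa$. For $0<\varepsilon<1/2$, define

$$
s_\varepsilon(t)=(1-2\varepsilon)s+\varepsilon\frac{T+T_e}{\kappa},\qquad
b=s_\varepsilon-\frac T\kappa,\qquad a=\frac{T_e}{\kappa}-s_\varepsilon .
$$

Both $a$ and $b$ are at least $\varepsilon(T_e-T)/\kappa$. We superpose two Gaussian shot noises. The frequent one has rate $2k/\alpha$ and kick variance $\alpha b$. The rare one has rate $2\alpha k$ and kick variance $a/\alpha$. Together they form a PSN with the prescribed $T_e$.

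Define the *age* of a past instant $t'$ as $\theta=\int_{t'}^tk\,dt''$, and let a subscript $\theta$ denote the value of a parameter at that age. The ages $\theta_i$ of the frequent kicks and $\theta_i'$ of the rare kicks form Poisson processes with constant intensities $2/\alpha$ and $2\alpha$. Given these ages, $x(t)$ is Gaussian with variance

$$
V=\int_0^\infty2e^{-2\theta}\Big(\frac T\kappa\Big)_{\!\theta}d\theta+\alpha\sum_ib_{\theta_i}e^{-2\theta_i}+\frac1\alpha\sum_ia_{\theta_i'}e^{-2\theta_i'}. \tag{C2}
$$

For $\Pi$, the variance $V'$ has the same form with the coefficients frozen at time $t$. We use the same ages in both, so $V/V'$ lies between two positive constants independent of $\alpha$.

Let $\alpha\to0$. The second term of Eq. (C2) has variance $O(\alpha)$ and converges to its mean. The third tends to zero in probability: a rare kick of age below $L=\log(1/\alpha)$ occurs with probability at most $2\alpha L$, and older kicks contribute $O(e^{-2L})$ on average. Thus, in probability,

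$$
V'\to s_\varepsilon(t),\qquad V\to\int_0^\infty2e^{-2\theta}(s_\varepsilon)_\theta\,d\theta .
$$

Both limits equal $s+O(\varepsilon)$. Equation (C1) and bounded convergence give

$$
\limsup_{\alpha\to0}\mathcal D[P\|\Pi]=O(\varepsilon^2). \tag{C3}
$$

A jump of the protocol from $\Pi_-$ to $\Pi_+$ contributes $\mathcal D[P\|\Pi_+]-\mathcal D[P\|\Pi_-]$ to Eq. (8). By Eq. (C3), this is at most $O(\varepsilon^2)$ in the limit.

Between jumps, $-\partial_t\log\Pi$ is the conditional mean, given $x$, of $-(\dot V'/2V')(x^2/V'-1)$ under the mixture defining $\Pi$. We have $|\dot V'/V'|\le C/\varepsilon$. Set $\mu=\varepsilon/2C$ and $z=\mu\dot V'/V'$, so that $|z|\le1/2$. The Gibbs variational inequality, followed by Jensen's inequality and a Gaussian integral, gives

$$
\mu\,\langle-\partial_t\log\Pi\rangle\le\mathcal D[P\|\Pi]+\log\mathbb E\frac{e^{z/2}}{\sqrt{1+z}}\le\mathcal D[P\|\Pi]+\log\mathbb E\,e^{z^2/2}.
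$$

As $\alpha\to0$, $z\to\mu\dot s_\varepsilon/s_\varepsilon=O(\varepsilon^2)$ in probability. The right-hand side is bounded uniformly in $t$ and $\alpha$, and its upper limit is $O(\varepsilon^2)$. Dividing by $\mu$ and integrating over the cycle, we obtain $\limsup_{\alpha\to0}\Delta S_{\rm ex}=O(\varepsilon)$. Since $\varepsilon$ is arbitrary, $\inf\Delta S_{\rm ex}=0$.

### Appendix D: Two-stroke engine with rare Laplace kicks

*Ordering.* A Laplace kick is a Gaussian with variance $2\ell^2E$, where $E$ is a unit exponential variable. For the protocol (20), kick ages have constant intensity $2\alpha$. Hence $P$, $\Pi_1$ and $\Pi_2$ are Gaussian mixtures with variance

$$
V=s+\sum_i2\ell_{\theta_i}^2E_i\,e^{-2\theta_i},
$$

where $\ell_\theta\in\{\ell_1,\ell_2\}$ for $P$ and $\ell_\theta\equiv\ell_j$ for $\Pi_j$. Let $H_P(x)$ be the probability under $P$ that the position exceeds $x$ in modulus. Using the same ages and the same $E_i$ in all three mixtures shows that, at all times,

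$$
H_{\Pi_1}\le H_P\le H_{\Pi_2}. \tag{D1}
$$

Equation (3) gives $\hat\Pi_j=e^{-sq^2/2}(1+\ell_j^2q^2)^{-\alpha}$. Under $\Pi_j$, the variable $v=V-s$ is therefore gamma distributed, with shape $\alpha$ and scale $2\ell_j^2$. Consequently $\Pi_2/\Pi_1$ is the conditional mean under $\Pi_1$, given $x$, of an increasing function of $v$. The derivative of this mean with respect to $x^2$ is the conditional covariance of that function with $-1/2(s+v)$, which is nonnegative. Thus $\varphi=\log(\Pi_2/\Pi_1)$ increases with $|x|$.

Integrating by parts and using Eq. (D1), we find

$$
\begin{aligned}
A_j&\equiv\int(P_j-\Pi_1)\varphi\,dx=\int_0^\infty(H_{P_j}-H_{\Pi_1})\,d\varphi\ge0,\\
B_j&\equiv\int(\Pi_2-P_j)\varphi\,dx=\int_0^\infty(H_{\Pi_2}-H_{P_j})\,d\varphi\ge0 .
\end{aligned} \tag{D2}
$$

*Upper bound.* The sum $A_j+B_j$ equals $\mathcal D[\Pi_1\|\Pi_2]+\mathcal D[\Pi_2\|\Pi_1]$. The density $\Pi_j$ is also the law of a Gaussian of variance $s$ plus the sum of the points of a Poisson process with intensity $N_j(y)=\alpha e^{-|y|/\ell_j}/|y|$. The divergence between Poisson processes with intensities $N$ and $N'$ is $\int\psi(N,N')\,dy$. With $\lambda=1/\ell_1-1/\ell_2$, the data-processing inequality gives

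$$
A_j+B_j\le\int(N_2-N_1)\log\frac{N_2}{N_1}\,dy=2\alpha\lambda(\ell_2-\ell_1)=2\alpha\frac{(\bar\ell-1)^2}{\bar\ell}. \tag{D3}
$$

By Eq. (19), $\Delta S_{\rm ex}=A_2-A_1\le A_2+B_2$. This proves the inequality in Eq. (21).

*The limit.* We measure lengths in units of $\ell_1$, so that $s$ becomes proportional to $\alpha$. Each of the densities then has a characteristic function $e^{\alpha\Psi(q)}$, with $\Psi$ independent of $\alpha$.

For such a family, $\alpha^{-1}$ times the law converges to the Lévy measure, when tested against bounded continuous functions that vanish near the origin (Ref. [22], Corollary 8.9). For $x>0$ this gives

$$
\frac{H(x)}{\alpha}\to\nu(x)=2\int_0^\infty\exp\big(-xe^\theta/\ell_\theta\big)\,d\theta,\qquad
n\equiv\int_0^\infty\nu\,dx=2\int_0^\infty\ell_\theta\,e^{-\theta}d\theta .
$$

The convergence is locally uniform, because the functions are monotone and the limit is continuous. For $\Pi_j$ we have $n=2\ell_j$. For $P$, the quantity $n$ obeys $\dot n=-k(n-2\ell)$. Its values $n_j$ at the ends of the strokes therefore satisfy $n_2-n_1=2F_1(\ell_2-\ell_1)$.

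Next, for $x\neq0$,

$$
\frac{\Pi_j(x)}{\alpha}=\frac{(2\ell_j^2)^{-\alpha}}{\Gamma(1+\alpha)}\int_0^\infty\frac{e^{-x^2/2(s+v)}}{\sqrt{2\pi(s+v)}}\,v^{\alpha-1}e^{-v/2\ell_j^2}\,dv\ \longrightarrow\ \frac{e^{-|x|/\ell_j}}{|x|}.
$$

Indeed, the Gaussian factor is at most $C(s+v)^2$. The range $v<s$ contributes $O(s^2/\alpha)\to0$, and dominated convergence applies on the range $v>s$. Hence $\varphi(x)\to\lambda|x|$.

The integrands in Eq. (D2) are nonnegative. Restricting them to a compact subinterval of $(0,\infty)$, taking the limit, and then enlarging the interval gives

$$
\liminf\frac{A_j}{\alpha}\ge\lambda(n_j-2\ell_1),\qquad
\liminf\frac{B_j}{\alpha}\ge\lambda(2\ell_2-n_j).
$$

These two lower bounds add up to the upper bound (D3) divided by $\alpha$, so both are exact limits. Therefore $\Delta S_{\rm ex}/\alpha\to\lambda(n_2-n_1)$, which is the limit in Eq. (21).

*Saturation.* We return to the original units, in which $\ell_j^2\propto1/\alpha$. By Eq. (D1), the gamma mixture and Minkowski's inequality,

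$$
\langle|x|^3\rangle\le\sqrt{8/\pi}\;\mathbb E_{\Pi_2}(s+v)^{3/2}=4\alpha\ell_2^3\,[1+o(1)].
$$

The first term of Eq. (13) stays bounded, while $\alpha\ell_2^4$ diverges. During stroke $j$ we thus have

$$
\mathcal A\le\left(\tfrac83+\tfrac{16}{3}\right)\alpha k_j\ell_2^4\,[1+o(1)].
$$

Minimizing over $\kappa_0$ gives $\mathcal B\le4\alpha h\ell_2^4(\kappa_2-\kappa_1)^2[1+o(1)]$. From Eq. (18), $W=\alpha F_2(\kappa_2-\kappa_1)(\ell_2^2-\ell_1^2)$. The ratio in Eq. (22) equals $W^2/(\tau\mathcal B\,\Delta S_{\rm ex})$, and inserting these expressions together with Eq. (21) proves Eq. (22).

### Appendix E: Two-stroke engine with Gaussian kicks

All densities are again Gaussian mixtures, and Eq. (19) can be written as

$$
\Delta S_{\rm ex}=\mathcal D[P_1\|\Pi_2]-\mathcal D[P_2\|\Pi_2]+\mathcal D[P_2\|\Pi_1]-\mathcal D[P_1\|\Pi_1]. \tag{E1}
$$

#### 1. Rare kicks

The lower bound in Eq. (23) follows from Eq. (16). For the upper bound, we estimate the two positive terms of Eq. (E1).

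Let $\Xi$ be the set of kick ages below $L$. Under $P_i$ and under $\Pi_j$ it is a Poisson process with intensity $\omega_a/k_1$ or $\omega_a/k_2$ at each age. The divergence between its two laws is therefore $O(\omega_aL)$, and so is the probability that $\Xi$ is nonempty.

Given $\Xi$, write $V=s+X+Z$ and $V'=s+X'+Z'$, where $s=T/\kappa$ is constant. The terms $X$ and $X'$ come from $\Xi$ and differ by at most a factor $\bar T_a$. The terms $Z$ and $Z'$ come from older kicks and have means $O(e^{-2L})$. Then

$$
g(V/V')\le\frac12\Big(\frac V{V'}+\frac{V'}V-2\Big)\le\bar T_a\,\mathbf 1_{\Xi\ne\emptyset}+\frac{Z+Z'}{2s}.
$$

The chain rule for $\mathcal D$, together with Eq. (C1) applied at fixed $\Xi$, gives $\mathcal D[P_i\|\Pi_j]=O(\omega_aL+e^{-2L})$. The choice $L=\frac12\log\mathcal K$ proves Eq. (23).

#### 2. Large shot rate

At fixed $\tau_a$, the mean $M=\mathbb EV$ grows linearly with $\omega_a$, and the higher cumulants of $V$ are $O(\omega_a)$. Moreover, $V\ge s_0=\min_tT/\kappa$. Splitting the expectation at $V=M/2$ gives

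$$
\mathbb E\frac{(V-M)^2}{V}\le\frac{2\,\mathbb E(V-M)^2}{M}+\frac{4\,\mathbb E(V-M)^4}{s_0M^2}=O(1).
$$

Hence $M\,\mathbb E(1/V)=1+M^{-1}\mathbb E[(V-M)^2/V]\to1$. The same holds for $V'$, whose mean we call $M'$.

We apply Eq. (C1) with $V$ and $V'$ independent and use Jensen's inequality on the logarithms:

$$
2\,\mathcal D[P_i\|\Pi_j]\le M\,\mathbb E\frac1{V'}-1+\log\Big(M'\,\mathbb E\frac1V\Big)=2g(M/M')+o(1).
$$

Conversely, $x/\sqrt{\omega_a}$ converges in law to a Gaussian under both densities. Lower semicontinuity of $\mathcal D$ then gives the matching lower bound.

Each term of Eq. (E1) thus tends to its Gaussian value, and the logarithms cancel in the sum. Writing $\Delta m$ for the change of variance over the hot stroke,

$$
\Delta S_{\rm ex}=\frac{\Delta m}{2}\left(\frac{\kappa_1}{T_{e1}}-\frac{\kappa_2}{T_{e2}}\right)+o(1),\qquad
\Delta m=F_2\left(\frac{T_{e2}}{\kappa_2}-\frac{T_{e1}}{\kappa_1}\right).
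$$

This proves Eq. (25). Combining it with Eqs. (9) and (24) gives Eq. (26).

#### 3. Stall

The densities and their variances depend continuously on $\omega_a$, and $|\log(\Pi_2/\Pi_1)|\le C(1+x^2)$ locally uniformly in $\omega_a$. By Eq. (19), $\Delta S_{\rm ex}$ is continuous in $\omega_a$.

If $\Delta S_{\rm ex}$ vanished, Eq. (10) would give $P=\Pi_j$ throughout stroke $j$. Continuity of $P$ in time would then imply $\Pi_1=\Pi_2$. However, Eq. (3) shows that $-2q^{-2}\log\hat\Pi\to T/\kappa$ as $q\to\infty$, and $T/\kappa$ differs between the strokes when $\bar\kappa<\bar T$.

Hence $\Delta S_{\rm ex}>0$ on the whole interval $[0,\omega_a^*]$. By Eq. (9), $\eta_a$ is continuous and positive on $[0,\omega_a^*)$ and tends to zero at $\omega_a^*$. This proves case (iii).
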